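\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\dist}{{\rm dist}}

\title{A short proof of the volume inequality for $r$-dual sets
\footnote{\hspace*{.35cm} 2020 Mathematics Subject Classification: 52A40, 52A55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
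The $r$-dual set of a set $A$ in Euclidean, hyperbolic, or spherical space consists of the points lying within distance $r$ of every point of $A$. Bezdek proved that replacing $A$ by a ball of the same volume does not decrease the volume of the $r$-dual set. We give a short self-contained proof, which is the same in the three geometries. It uses finitely many two-point symmetrizations and the pigeonhole principle, and it needs no convexity, no extremal set, and no passage to a limit. On the sphere it works for all $r<\pi$. The isodiametric inequality and the spherical isoperimetric inequality follow at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $d>1$ and $\Mm^d$ is one of the spaces $\Ee^d$, $\Hh^d$, $\Ss^d$ of constant curvature $0$, $-1$, $1$. We write $\dist(\cdot,\cdot)$ for the geodesic distance, $V(\cdot)$ for the volume (Lebesgue measure), and $\B[\x,\rho]$ for the closed ball with center $\x$ and radius $\rho$. All balls are closed. The letter $r$ denotes a positive number, with $r<\pi$ if $\Mm^d=\Ss^d$.

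\begin{definition}
The $r$-dual set of $X\subseteq\Mm^d$ is $X^r:=\{\y\in\Mm^d\ |\ \dist(\x,\y)\leq r\ \text{for all}\ \x\in X\}$.
\end{definition}

Gao, Hug, and Schneider \cite{GHS} showed that among spherical convex bodies of given volume, balls have polar bodies of the largest volume. Bezdek \cite[Theorem 1]{Be18} extended this to $r$-dual sets in $\Mm^d$. (For older inequalities of this kind, see Schmidt's work \cite{Sch} on the ``mirror image'' of the Brunn--Minkowski inequality.) The purpose of this note is to give a simpler proof of Bezdek's theorem, which we state in a slightly more general form.

\begin{theorem}\label{main}
If $A\subseteq\Mm^d$ is a measurable set with $0<V(A)<\infty$ and $B\subseteq\Mm^d$ is a ball with $V(B)=V(A)$, then $V(A^r)\leq V(B^r)$.
\end{theorem}

In \cite{Be18} the set $A$ is compact, and $r\leq\frac{\pi}{2}$ on the sphere. The proof there passes to $r$-convex hulls, shows that the family of extremal $r$-convex sets is closed under two-point symmetrization, and then selects a member of this family having the largest intersection with $B$. Both the existence of extremal sets and the last selection rest on compactness in a space of sets. The other routes known to us start from a substantial theorem. In $\Ee^d$ one can use the Brunn--Minkowski inequality (see \cite{Be26}, and \cite{PaPi} for a stochastic version), and in $\Ss^d$ the isoperimetric inequality. In all three spaces one can apply a rearrangement inequality of Baernstein--Taylor type (\cite{BaTa}, \cite{BuSc}) to the indicator function of $\{\dist(\x,\y)\leq r\}$.

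Our proof keeps two-point symmetrization, but it neither looks for an extremal set nor makes any sets converge to a ball. We treat $A$ and $A^r$ on an equal footing and compare them with two concentric balls of the same volumes. If the theorem fails, then these two balls contain small balls $D$ and $E$ that are more than $r$ apart. Hence, however often we symmetrize the two sets, the first misses $D$ or the second misses $E$. So there is always a hole of one fixed size, and a single reflection moves a fixed amount of volume into it from outside the corresponding large ball. This cannot go on forever.

Several ingredients are borrowed. Two-point symmetrization is due to Wolontis \cite{Wo}. Part (i) of Lemma~\ref{sym} below is a form of the key lemma of \cite{Be18}, and part (ii) is standard; we prove both. Measuring progress by the overlap with a ball, and reflecting excess volume into a deficit, are ideas from Benyamini's proof of the spherical isoperimetric inequality \cite{Ben}, used also in \cite{GHS} and \cite{Be18}. Burchard and Fortier \cite{BuFo} estimated the gain from such a reflection quantitatively, in order to prove that random symmetrizations converge. What we add is the observation that a counterexample to Theorem~\ref{main} itself supplies a hole of fixed size, so that one application of the pigeonhole principle replaces the compactness and convergence arguments.

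In \cite{Be18}, Theorem~\ref{main} is applied to prove the Kneser--Poulsen conjecture for uniform contractions of sufficiently many congruent balls in $\Mm^d$. That deduction uses only the statement of the theorem, and we do not repeat it. We record instead two classical inequalities (see \cite{Sch}, and also \cite{BoSa} for (i) and \cite{Ben} for (ii)), which in this way receive equally short proofs. For $t>0$ let $X_t:=\{\y\in\Mm^d\ |\ \dist(\x,\y)<t\ \text{for some}\ \x\in X\}$.

\begin{corollary}\label{appl}
Let $A$ and $B$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)] If the diameter of $A$ is at most $r$, then the radius of $B$ is at most $\frac{r}{2}$.
\item[(ii)] If $\Mm^d=\Ss^d$ and $0<t<\pi$, then $V(A_t)\geq V(B_t)$.
\end{itemize}
\end{corollary}

The next two sections contain the proofs.

\section{Proof of Theorem~\ref{main}}

Let $\oo$ be the center of $B$. Given a hyperplane $H$ of $\Mm^d$, let $\sigma$ be the reflection in $H$, and let $H^+$ be a closed halfspace bounded by $H$ that contains $\oo$. Then
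\begin{equation}\label{reflect}
\dist(\x,\y)\leq\dist(\x,\sigma\y)\quad\text{for all}\ \x,\y\in H^+.
\end{equation}
Indeed, a shortest path from $\x$ to $\sigma\y$ meets $H$, and reflecting its part after the meeting point gives a path of the same length from $\x$ to $\y$.

\begin{definition}
For a measurable set $X\subseteq\Mm^d$ let $X':=\{\x\in X\setminus H^+\ |\ \sigma\x\notin X\}$. The two-point symmetrization of $X$ with respect to $H$ is $\tau X:=(X\setminus X')\cup\sigma X'$.
\end{definition}

In words, a point of $X$ jumps to the side of $\oo$ whenever its mirror image there is vacant. Since $\sigma X'$ is disjoint from $X$, we have $V(\tau X)=V(X)$.

\begin{lemma}\label{sym}
Let $X,Y\subseteq\Mm^d$ be measurable.
\begin{itemize}
\item[(i)] If $Y\subseteq X^r$, then $\tau Y\subseteq(\tau X)^r$.
\item[(ii)] If $K$ is a ball centered at $\oo$ and $S\subseteq X\setminus K$ is a measurable (possibly empty) set with $\sigma S\subseteq K\setminus X$, then $V(K\cap\tau X)\geq V(K\cap X)+V(S)$.
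\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\x\in\tau X$ and $\y\in\tau Y$. At least one of $\x,\sigma\x$ belongs to $X$, and both do if $\x\notin H^+$. The same holds for $\y$ and $Y$. So, if $\x\notin H^+$ or $\y\notin H^+$, then $(\x,\y)$ or $(\sigma\x,\sigma\y)$ belongs to $X\times Y$, and $\dist(\x,\y)\leq r$. If $\x,\y\in H^+$, then by (\ref{reflect}) $\dist(\x,\y)$ is the least of the distances between $\{\x,\sigma\x\}$ and $\{\y,\sigma\y\}$, and one of these is at most $r$.

(ii) By (\ref{reflect}), $\dist(\oo,\z)\leq\dist(\oo,\sigma\z)$ for all $\z\in H^+$. It follows that $\sigma(K\cap X')\subseteq K$. It also follows that $S$ misses $H^+$, and hence $S\subseteq X'$. Thus $K\cap\tau X$ contains the three pairwise disjoint sets $K\cap(X\setminus X')$, $\sigma(K\cap X')$, and $\sigma S$, whose total volume is $V(K\cap X)+V(S)$.
\end{proof}

We turn to the theorem. The set $A^r$ is compact, and we may assume that $V(A^r)>0$. Let $C$ be the ball centered at $\oo$ with $V(C)=V(A^r)$. It suffices to show that $C\subseteq B^r$.

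Suppose not. Then $\dist(\p,\q)>r$ for some $\p\in B$ and $\q\in C$, which we may take to be interior points. Fix $\varepsilon>0$ so small that
$$
D:=\B[\p,\varepsilon]\subseteq B,\qquad E:=\B[\q,\varepsilon]\subseteq C,\qquad \dist(\p,\q)>r+2\varepsilon .
$$
Fix also $n$ such that a ball of radius $r$ can be covered by $n$ balls of radius $\varepsilon$, and put $\eta:=V(D)/n=V(E)/n>0$.

Call a pair $(X,Y)$ of measurable sets {\it admissible} if $V(X)=V(B)$, $V(Y)=V(C)$, and $Y\subseteq X^r$ (equivalently, $X\subseteq Y^r$). The pair $(A,A^r)$ is admissible, and by Lemma~\ref{sym}(i), if $(X,Y)$ is admissible, then so is $(\tau X,\tau Y)$. We claim that for every admissible pair there is a hyperplane $H$ for which
\begin{equation}\label{gain}
V(B\cap\tau X)+V(C\cap\tau Y)\geq V(B\cap X)+V(C\cap Y)+\eta .
\end{equation}

Every point of $D$ is at distance greater than $r$ from every point of $E$, so $X\cap D=\emptyset$ or $Y\cap E=\emptyset$. The two cases are symmetric, and we assume the first. Then
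$$
V(X\setminus B)=V(B\setminus X)\geq V(D)=n\eta .
$$
The set $X$ lies in a ball of radius $r$, centered at any point of $Y$. By the pigeonhole principle, there is a ball $F$ of radius $\varepsilon$ such that $S:=F\cap(X\setminus B)$ has volume at least $\eta$. As $F$ meets $X$ and $D$ does not, their centers are distinct. Let $H$ be the perpendicular bisector of these centers. Then $\sigma S\subseteq\sigma F=D\subseteq B\setminus X$, and Lemma~\ref{sym}(ii) gives $V(B\cap\tau X)\geq V(B\cap X)+\eta$. Applied with the empty set in place of $S$, it also gives $V(C\cap\tau Y)\geq V(C\cap Y)$. This proves (\ref{gain}).

Starting from $(A,A^r)$ and applying (\ref{gain}) more than $(V(B)+V(C))/\eta$ times, we reach a pair $(X,Y)$ with $V(B\cap X)+V(C\cap Y)>V(B)+V(C)$, which is impossible. Hence $C\subseteq B^r$, and Theorem~\ref{main} is proved. \qed

\section{Proof of Corollary~\ref{appl}}

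(i) Let $B=\B[\oo,a]$. Then $B^r=\{\y\in\Mm^d\ |\ \dist(\oo,\y)\leq r-a\}$. Since $A\subseteq A^r$, Theorem~\ref{main} gives $V(B)=V(A)\leq V(A^r)\leq V(B^r)$. Therefore $a\leq r-a$.

\medskip

\noindent (ii) On the sphere $\dist(\x,-\y)=\pi-\dist(\x,\y)$, so $\Ss^d\setminus X_t=-X^{\pi-t}$ for every $X\subseteq\Ss^d$. Theorem~\ref{main} with $r=\pi-t$ now gives $V(\Ss^d\setminus A_t)\leq V(\Ss^d\setminus B_t)$, which is the assertion. \qed

\end{document}
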